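\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{McKay correspondence from the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

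\begin{abstract}
Let $G$ be a finite subgroup of $\mathrm{SL}_n(\C)$, and let $X$ be a
resolution of $\C^n/G$ parametrising $G$-clusters or stable
$G$-constellations. Ito and Nakajima derived the McKay correspondence
from the exactness of a Koszul complex on $X\times X$, and asked for an
assumption under which it holds in higher dimensions. We show that its
cohomological form follows, for all $n$ and $G$, from a condition on the
diagonal alone: the $\Ext$ algebra of each constellation should be the
exterior algebra of the tangent space. No orthogonality between
different constellations is assumed. The proof is a Lefschetz fixed
point argument, which also applies to families of objects on projective
Calabi--Yau varieties. For smooth crepant moduli spaces, it raises the
Bridgeland--King--Reid bound on $\dim X\times_{\C^n/G}X$ from $n+1$ to
$n+2$ for the derived equivalence, and to $n+3$ for the cohomological
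correspondence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $n\geq2$ and a finite subgroup $G\subset\mathrm{SL}_n(\C)$. Write
$Q=\C^n$ for its defining representation and $\rho_0,\dots,\rho_r$ for
its irreducible representations. A \emph{$G$-constellation} is a
$G$-equivariant coherent sheaf on $Q$ whose space of sections is the
regular representation. For a generic stability parameter $\theta$, the
stable constellations have a fine moduli scheme $\cM_\theta$ \cite{CI}.
One choice of $\theta$ gives the $G$-Hilbert scheme. Let
$X\subset\cM_\theta$ be the closure of the set of free orbits. We assume
throughout that $X$ is nonsingular, so that $\pi\colon X\to Q/G$ is a
resolution. The constellation corresponding to $x\in X$ is denoted by
$E_x$.

The universal family provides a \emph{tautological bundle} $\cR_k$ on $X$
for each $\rho_k$. It also provides a complex $S_k$ supported on
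$\pi^{-1}(0)$, whose terms are governed by the multiplicities in
\begin{equation}\label{eq:tensor}
 {\textstyle\bigwedge^i}Q\otimes\rho_l=\bigoplus_k a^{(i)}_{kl}\rho_k .
\end{equation}
For $n=2$, Gonzalez-Sprinberg and Verdier \cite{GV} explained McKay's
observation by showing that the $\cR_k$ are a basis of the Grothendieck
group. Reid \cite{Re} conjectured the same in any dimension when the
$G$-Hilbert scheme is a crepant resolution. Ito and Nakajima \cite{IN}
proved that $\{\cR_k\}$ and $\{S_k\}$ are dual bases for abelian
subgroups of $\mathrm{SL}_3(\C)$. They conjectured that this persists in
higher dimensions under some assumption, which they left open.

Their method rests on a Koszul complex on $X\times X$, whose fibre at
$(x,y)$ computes $\Ext^*_G(E_x,E_y)$. Proving that it resolves the
diagonal involves two tasks. The first is to show that the natural map
\begin{equation}\label{eq:ext}
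 {\textstyle\bigwedge^*}T_xX=\Ext^*_X(\cO_x,\cO_x)\longrightarrow
 \Ext^*_G(E_x,E_x)
\end{equation}
is bijective. We call $x$ an \emph{exterior point} when this holds. The
second is the orthogonality
\begin{equation}\label{eq:orth}
 \Ext^*_G(E_x,E_y)=0\qquad\text{for }x\neq y .
\end{equation}
For $n=3$ the first task is settled by the smoothness of the moduli
scheme \cite[\S4]{IN}, while the second takes a long analysis of pairs of
monomial ideals \cite[\S7]{IN}.

Orthogonality is also a hypothesis of the Bondal--Orlov criterion for
full faithfulness \cite{BO}. Bridgeland, King and Reid \cite{BKR} obtained
it, together with the smoothness and crepancy of $X$ and an equivalence of
derived categories, whenever
\[
 d:=\dim X\times_{Q/G}X
\]
is at most $n+1$. This covers $n\le3$ and symplectic resolutions. See
\cite{CI} for general $\theta$, and \cite{Lo} for a related criterion,
which again assumes some orthogonality. For abelian $G$, a projective
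crepant resolution is derived equivalent to the orbifold by other methods
\cite{Ka}, but these do not show that the universal family induces the
equivalence (cf.\ \cite{Ya}).

The point of this paper is that \eqref{eq:orth} is not needed for the
correspondence in cohomology.

\begin{Theorem}\label{thm:main}
Let $n$, $G$ and $\theta$ be arbitrary, and suppose that every point of
$X$ is exterior. Then:
\begin{enumerate}
\item $X$ is a crepant resolution of $Q/G$.
\item $\chi(X,\cR_k\otimes S_l)=\delta_{kl}$. The classes $\ch(\cR_k)$
form a basis of $H^*(X,\Q)$, and the $\cR_k$ form a $\Z$-basis of the
topological $K$-group of $X$ modulo torsion.
\item $\chi(S_k,S_l)=\sum_i(-1)^ia^{(i)}_{kl}$.
\item The alternating sum of the Hilbert series of
$H^i(X,\cR_k\otimes\cR_l^\vee)$ is the Hilbert series of
$\Hom_G(\rho_k,\rho_l\otimes\C[Q])$.
\end{enumerate}
\end{Theorem}

The gradings in (4) come from the action of $\C^*$ on $Q$ by scalars.
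The hypothesis concerns one constellation at a time. It can be checked by
counting dimensions in low degrees at the fixed points of this action, and
in a certain range no check is required.

\begin{Theorem}\label{thm:bounds}
Suppose that the scheme $\cM_\theta$ is nonsingular along $X$ and that
$\omega_X$ is trivial.
\begin{enumerate}
\item Let $m\geq1$ satisfy $d\leq n+2m+1$. If
$\dim\Ext^i_G(E_x,E_x)=\binom ni$ for $2\leq i\leq m$ at every
$\C^*$-fixed point $x$, then every point of $X$ is exterior. In
particular, Theorem~\ref{thm:main} applies whenever $d\leq n+3$.
\item If $d\leq n+2$, the universal family induces an equivalence
$D^b(X)\cong D^b_G(Q)$.
\end{enumerate}
\end{Theorem}

Since $d\leq2n-2$, degrees $i>n/2-1$ never have to be examined.

The idea of the proof is as follows. When $X$ is crepant, the Koszul
complex is a direct sum $\cO_\Delta\oplus\cN$, and the exterior points are
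those $x$ with $(x,x)\notin\Supp\cN$. We do not try to prove that $\cN$
vanishes. Instead we regard $\cN$ as a correspondence from $X$ to itself.
The error term in the McKay correspondence turns out to be the trace of
this correspondence on a finite dimensional $\Ext$ space. If all points
are exterior, the correspondence has no fixed points, so the trace is
zero. The same argument applies to any complete family of objects with
exterior $\Ext$ algebras on a projective Calabi--Yau variety
(Corollary~\ref{cor:compact}).

These results fall short of the full conjecture of \cite{Re,IN} in two
respects. We do not prove that all points of a crepant $G$-Hilbert scheme
are exterior. Also, outside the range of Theorem~\ref{thm:bounds}(2), we
show only that the $\cR_k$ freely generate a direct summand of the
\emph{algebraic} Grothendieck group, with a homologically trivial
complement. We do not know whether the hypothesis of
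Theorem~\ref{thm:main} forces $\cN=0$.

In \S\ref{sec:taut} we express $\cR_k$ and $S_k$ through an integral
functor. The splitting is constructed in \S\ref{sec:split}, and the fixed
point lemma is proved in \S\ref{sec:lef}. We prove
Theorem~\ref{thm:main} in \S\ref{sec:mckay} and
Theorem~\ref{thm:bounds} in \S\ref{sec:bounds}.

\section{Constellations and tautological bundles}\label{sec:taut}

In this section we fix notation. All varieties are complex and all
functors are derived. We write $\Hom^*(a,b)=\bigoplus_i\Hom(a,b[i])$, and
$\chi(a,b)$ for its Euler characteristic. A kernel $\mathcal K$ on
$X\times X$ acts by $F\mapsto p_{2*}(p_1^*F\otimes\mathcal K)$.

We use the following standard facts \cite[\S2]{CI}. The morphism $\pi$ is
projective, and is an isomorphism over the set of free orbits. The
tangent space of $\cM_\theta$ at $x$ is $\Ext^1_G(E_x,E_x)$. By
stability, $\Hom_G(E_x,E_y)$ is $\C$ for $x=y$ and zero otherwise. Since
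$G\subset\mathrm{SL}_n(\C)$, Serre duality reads
\begin{equation}\label{eq:serre}
 \Ext^i_G(E_x,E_y)\cong\Ext^{n-i}_G(E_y,E_x)^* .
\end{equation}

Let $\cE$ be the universal sheaf on $X\times Q$, and let $p$, $q$ be the
two projections. The tautological bundles are defined by
$p_*\cE=\bigoplus_k\cR_k\otimes\rho_k$. We normalise $\cE$ by
$\cR_0=\cO_X$, where $\rho_0$ is trivial. The scalar action of $\C^*$ on
$Q$ then lifts to $X$ and to $\cE$. Because $\pi$ is proper, every
nonempty closed $\C^*$-stable subset of $X$ contains a fixed point.

The support of $\cE$ is proper over both $X$ and $Q$. Put
\[
 \Phi\colon D^b(X)\to D^b_G(Q),\qquad \Phi(F)=q_*(\cE\otimes p^*F),
\]
so that $\Phi(\cO_x)=E_x$. Its left adjoint is
$\Psi'(u)=p_*(\cE^\vee[n]\otimes q^*u)^G$. Duality for $p$ gives
$p_*(\cE^\vee[n])\cong(p_*\cE)^\vee$, and hence
\begin{equation}\label{eq:RS}
 \Psi'(\rho_k\otimes\cO_Q)=\cR_k^\vee,\qquad
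 \Psi'(\rho_k\otimes\cO_0)=:S_k .
\end{equation}
The Koszul resolution of $\cO_0$ represents $S_k$ by a complex with
$\bigoplus_la^{(i)}_{kl}\cR_l^\vee$ in degree $-i$. This is the complex
$S_k$ of \cite{IN}.

We will use the following theorem of Batyrev.

\begin{Theorem}[\cite{Ba}]\label{thm:bat}
A crepant resolution of $Q/G$ has no rational cohomology in odd degrees,
and its total Betti number is $r+1$.
\end{Theorem}

\section{Splitting off the diagonal}\label{sec:split}

In this section we work more generally. Let $X$ and $M$ be smooth
connected quasi-projective varieties of dimension $n$. Let a finite group
$G$ act faithfully on $M$, with $\omega_M$ trivial as a $G$-sheaf. Let
$\Phi\colon D^b(X)\to D^b_G(M)$ be the integral functor defined by a
kernel $\cE$ whose support is proper over both factors. Put
$E_x=\Phi(\cO_x)$, and define exterior points by \eqref{eq:ext}. We refer
to the setting of \S\ref{sec:taut} as the \emph{McKay case}.

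The functor $\Phi$ has a right adjoint $\Psi$ and a left adjoint $\Psi'$,
with kernels $\cE^\vee\otimes\omega_X[n]$ and
$\cE^\vee\otimes\omega_M[n]$. Thus $\Psi'=\omega_X^{-1}\otimes\Psi$. The
units and counits
\[
 \eta\colon\id\to\Psi\Phi,\quad \varepsilon\colon\Phi\Psi\to\id,\qquad
 \eta'\colon\id\to\Phi\Psi',\quad \varepsilon'\colon\Psi'\Phi\to\id
\]
are induced by morphisms of kernels. See \cite{AL,CW}, or use the
identification of kernels with continuous functors \cite{BFN}, which
covers the equivariant case. Let $\cA$ be the kernel of $\Psi\Phi$. By
adjunction, its derived fibre at $(x,y)$ is $\Ext^*_G(E_y,E_x)$ shifted
by $n$.

\begin{Lemma}\label{lem:crepant}
If every point is exterior, then
$\varepsilon'\eta\colon\omega_X^{-1}\to\cO_X$ is an isomorphism.
\end{Lemma}

\begin{proof}
Adjunction identifies \eqref{eq:ext} with
$\Hom^*(\cO_x,\eta_{\cO_x})$. If it is bijective, the cone of
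$\eta_{\cO_x}$ vanishes near $x$. Then the cone of
$\eta\colon\cO_\Delta\to\cA$ has zero derived fibre at $(x,x)$, and
vanishes near that point. The other adjunction identifies \eqref{eq:ext}
with $\Hom^*(\varepsilon'_{\cO_x},\cO_x)$. So
$\varepsilon'\colon p_2^*\omega_X^{-1}\otimes\cA\to\cO_\Delta$ is also an
isomorphism near the diagonal. Compose the two.
\end{proof}

From now on suppose that $\omega_X$ is trivial, and use a trivialisation
to identify $\Psi'$ with $\Psi$. The composites $\varepsilon'\eta$ and
$\varepsilon\eta'$ are endomorphisms of the kernels of the identity
functors. Since $G$ acts faithfully, they are functions:
\[
 \delta=\varepsilon'\eta\in H^0(\cO_X),\qquad
 c=\varepsilon\eta'\in H^0(\cO_M)^G .
\]
We record two of the triangle identities. For $u\in D^b_G(M)$,
\begin{equation}\label{eq:triangle}
 \Psi(\varepsilon_u)\circ\eta_{\Psi u}=\id,\qquad
 \varepsilon'_{\Psi u}\circ\Psi(\eta'_u)=\id .
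\end{equation}

\begin{Lemma}\label{lem:c}
Let $x$ be an exterior point with $\Ext^*_G(E_y,E_x)=0$ for all
$y\neq x$. Then $\delta(x)\,c=1$ on the support of $E_x$.
\end{Lemma}

\begin{proof}
The hypothesis says that $\eta_{\cO_x}\colon\cO_x\to\Psi E_x$ is an
isomorphism. Take $u=E_x$. Then $\Psi u\cong\cO_x$, so $\eta_{\Psi u}$ is
invertible and $\varepsilon'_{\Psi u}=\delta(x)\eta_{\Psi u}^{-1}$. Now
\eqref{eq:triangle} gives $\delta(x)\Psi(\varepsilon_u\eta'_u)=\id$. As
$\End(u)=\C$, multiplication by $c$ on $u$ is the scalar
$\delta(x)^{-1}$.
\end{proof}

\begin{Proposition}\label{prop:split}
Assume one of the following:
\begin{enumerate}
\item[(a)] we are in the McKay case and $\omega_X$ is trivial;
\item[(b)] $M$ is projective and every point of $X$ is exterior.
\end{enumerate}
Then the trivialisation of $\omega_X$ can be chosen so that $\delta=1$.
The function $c$ is then constant, and $c=1$ in case \textup{(a)}. The
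idempotent $\eta\varepsilon'$ gives a decomposition
\begin{equation}\label{eq:split}
 \cA=\cO_\Delta\oplus\cN,\qquad \Psi\Phi=\id\oplus N .
\end{equation}
\end{Proposition}

\begin{proof}
In case (b), $\delta$ is a unit by Lemma~\ref{lem:crepant}, and every
function on $M$ is constant. In case (a), Lemma~\ref{lem:c} applies to
every $x$ that represents a free orbit, because over the free locus
$\Phi$ is pull-back along a $G$-torsor. Thus $\delta c=1$ in
$H^0(\cO_X)=\C[Q]^G$, and both functions are nonzero constants. In either
case, rescale the trivialisation. The last assertion follows from
$\varepsilon'\eta=1$.
\end{proof}

Adjunction turns \eqref{eq:split} into
\begin{equation}\label{eq:fibre}
 \Ext^i_G(E_y,E_x)\cong\Ext^i_X(\cO_y,\cO_x)\oplus
 H^{i-n}\bigl(\cN\otimes\cO_{(x,y)}\bigr).
\end{equation}
Consequently the set of points that are not exterior is the closed set
\[
 B=\{x\in X\mid(x,x)\in\Supp\cN\}.
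\]

\begin{Remark}\label{rem:equiv}
In case (a), $\cN$ is supported on $X\times_{Q/G}X$. Moreover $\omega_X$
is generated by the form induced by $dx_1\wedge\dots\wedge dx_n$, since
the free locus of $Q$ has complement of codimension at least two. So the
generators of $\omega_X$ and $\omega_Q$ have the same $\C^*$-weight. Hence
the identification $\Psi'=\Psi$, the four adjunction morphisms and
\eqref{eq:split} are $\C^*$-equivariant. In particular $\Supp\cN$ is
stable under the diagonal action of $\C^*$.
\end{Remark}

\section{A fixed point lemma}\label{sec:lef}

The next lemma is the fixed point free case of the Lefschetz--Verdier
formula for coherent sheaves \cite[Expos\'e III]{SGA5}; compare
\cite{Po}. We give the proof because $X$ need not be proper.

\begin{Lemma}\label{lem:lef}
Let $X$ be a smooth quasi-projective variety of dimension $n$. Let $K$ be
the integral functor of a kernel $\mathcal K\in D^b(X\times X)$ whose
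support is proper over both factors. Let $F,F'\in D^b(X)$, with
$Z=\Supp F$ proper, and let $a\colon F\to KF$ and $b\colon KF'\to F'$ be
morphisms. Suppose that $(x,x)\notin\Supp\mathcal K$ for all $x\in Z$.
Then the endomorphism
\[
 h(f)=b\circ K(f)\circ a
\]
of the finite dimensional graded space $H=\Hom^*(F,F')$ has supertrace
zero.
\end{Lemma}

\begin{proof}
Put $DF'=F'^\vee\otimes\omega_X[n]$ and $H'=\Hom^*(F^\vee,DF')$. For
$f\in H$ and $g\in H'$, the composite
\begin{equation}\label{eq:pair}
 \cO_X\longrightarrow F\otimes F^\vee\xrightarrow{f\otimes g}
 F'\otimes DF'\longrightarrow\omega_X[n]
\end{equation}
passes through an object supported on $Z$. It therefore defines a class
in cohomology with support in $Z$, which can be integrated. By Serre
duality, this pairing identifies $H'$ with the dual of $H$.

By the adjunction between $p_2^*$ and $p_{2*}$, and by Grothendieck
duality for $p_2$, the morphisms $a$ and $b$ correspond to morphisms
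\[
 a^\flat\colon F^\vee\boxtimes F\longrightarrow\mathcal K,\qquad
 b^\flat\colon\mathcal K\longrightarrow DF'\boxtimes F'
\]
on $X\times X$. By the K\"unneth formula, $\gamma=b^\flat a^\flat$ is an
element of degree zero of $H'\otimes H$. Undoing the adjunctions, we see
that $h(f)$ is obtained from
\[
 \cO_X\boxtimes F\longrightarrow(F\otimes F^\vee)\boxtimes F
 \xrightarrow{p_1^*f\otimes\gamma}(F'\otimes DF')\boxtimes F'
 \longrightarrow\omega_X[n]\boxtimes F'
\]
by integrating over the first factor. In other words, $h(f)$ is the
contraction of $f$ with the $H'$-component of $\gamma$. Thus $h$
corresponds to $\gamma$ under the isomorphism of graded spaces
$\End(H)\cong H'\otimes H$, and $\str h$ is obtained by pairing the two
components of $\gamma$ with each other.

Now $\Delta^*(g\boxtimes f)=g\otimes f$. So $\str h$ is the integral of
\eqref{eq:pair} with its middle arrow replaced by $\Delta^*\gamma$, the
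two tensor factors being exchanged. This arrow factors through
$\Delta^*a^\flat\colon F^\vee\otimes F\to\Delta^*\mathcal K$, which is
zero because its source and target have disjoint supports.
\end{proof}

\section{Euler forms and the McKay correspondence}\label{sec:mckay}

We keep the assumptions and notation of Proposition~\ref{prop:split}. For
$\C^*$-equivariant objects, $\chi_t$ denotes the alternating sum of the
characters of the cohomology groups, or of the $\Ext$ groups. When these
are infinite dimensional, it means the alternating sum of their Hilbert
series, an element of $\Q(t)$.

\begin{Theorem}\label{thm:euler}
Let $u,v\in D^b_G(M)$. Suppose that $u$ has proper support and that
$\Supp\Psi u$ does not meet $B$. Then
\[
 \chi(\Psi u,\Psi v)=c\,\chi(u,v).
\]
In the McKay case, if $u$ and $v$ are $\C^*$-equivariant, then
$\chi_t(\Psi u,\Psi v)=\chi_t(u,v)$.
\end{Theorem}

\begin{proof}
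Put $F=\Psi u$ and $F'=\Psi v$. The support $Z$ of $F$ is proper. Consider
the maps
\begin{align*}
 \iota&\colon\Hom^*(u,v)\to\Hom^*(F,F'), & \iota(g)&=\Psi(g),\\
 \kappa&\colon\Hom^*(F,F')\to\Hom^*(u,v), &
 \kappa(f)&=\varepsilon_v\circ\Phi(f)\circ\eta'_u .
\end{align*}
They are the restriction and transfer of a two-sided adjunction, familiar
from the representation theory of finite groups. Naturality of
$\varepsilon$ gives $\kappa\iota(g)=g\circ\varepsilon_u\eta'_u=c\,g$. In
the other order,
\[
 \iota\kappa(f)=\Psi(\varepsilon_v)\circ\Psi\Phi(f)\circ\Psi(\eta'_u).
\]
Decompose $\Psi\Phi(f)$ according to \eqref{eq:split}. The summand $\id$
contributes
\[
 \Psi(\varepsilon_v)\circ\eta_{F'}\circ f\circ\varepsilon'_F\circ
 \Psi(\eta'_u),
\]
which equals $f$ by \eqref{eq:triangle}. The summand $N$ contributes
$h(f)=b\circ N(f)\circ a$, where $a\colon F\to NF$ is a component of
$\Psi(\eta'_u)$ and $b\colon NF'\to F'$ is a component of
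$\Psi(\varepsilon_v)$. Hence
\begin{equation}\label{eq:transfer}
 \kappa\iota=c,\qquad \iota\kappa=1+h .
\end{equation}
The two composites have the same supertrace, and $\str h=0$ by
Lemma~\ref{lem:lef}. This proves the first assertion.

For the second, let $t\in\C^*$ act on $X$ by the automorphism $\sigma$.
By Remark~\ref{rem:equiv}, $\iota$ and $\kappa$ commute with $t$. So it
suffices to show that $\str(t\circ h)=0$. The action of $t$ on
$\Hom^*(F,F')$ is $\sigma^*$ combined with the equivariant structures of
$F$ and $F'$. Therefore $t\circ h$ has the form considered in
Lemma~\ref{lem:lef}, for the functor $\sigma^*N$ with kernel
$(1\times\sigma)^*\cN$. We must check that
\[
 \{x\in Z\mid(x,\sigma x)\in\Supp\cN\}
\]
is empty. This set is closed and $\C^*$-stable. If it were nonempty, it
would contain a fixed point, and that point would lie in $Z\cap B$.
\end{proof}

\begin{Corollary}\label{cor:class}
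In the McKay case, suppose that every point is exterior. Then
$[\Phi\Psi v]=[v]$ in the Grothendieck group $K_{G\times\C^*}(Q)$ for
every equivariant object $v$.
\end{Corollary}

\begin{proof}
The group $K_{G\times\C^*}(Q)$ is free over $\Z[t^{\pm1}]$ on the classes
$\rho_k\otimes\cO_Q$. With $u_k=\rho_k\otimes\cO_0$, the functionals
$\chi_t(u_k,-)$ form the dual basis up to a unit. Since $\Psi$ is left
adjoint to $\Phi$, Theorem~\ref{thm:euler} gives
\[
 \chi_t(u_k,\Phi\Psi v)=\chi_t(\Psi u_k,\Psi v)=\chi_t(u_k,v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:crepant}, $\omega_X$ is trivial. This gives (1), and
puts us in case (a) of Proposition~\ref{prop:split} with
$B=\emptyset$. Put $u_k=\rho_k\otimes\cO_0$ and
$v_k=\rho_k\otimes\cO_Q$. By \eqref{eq:RS}, Theorem~\ref{thm:euler} and
Serre duality on $X$ and on $Q$,
\[
 \chi(X,\cR_k\otimes S_l)=(-1)^n\chi(\Psi u_l,\Psi v_k)
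 =(-1)^n\chi(u_l,v_k)=\chi(v_k,u_l)=\delta_{kl}.
\]
By Riemann--Roch, the $r+1$ classes $\ch(\cR_k)$ are therefore linearly
independent. They form a basis by Theorem~\ref{thm:bat}. Each $S_l$
defines a compactly supported topological $K$-class, and hence an integer
valued functional $\langle-,S_l\rangle$ on the topological $K$-group. For
any class $\alpha$, the difference
$\alpha-\sum_l\langle\alpha,S_l\rangle[\cR_l]$ is annihilated by all these
functionals, so it is torsion. This proves (2).

Assertion (3) follows from Theorem~\ref{thm:euler}, since
\[
 \Ext^i_G(u_k,u_l)=\Hom_G(\rho_k,{\textstyle\bigwedge^i}Q\otimes\rho_l).
\]
Finally, Corollary~\ref{cor:class} gives
$\chi_t(\Psi v_k,\Psi v_l)=\chi_t(v_k,\Phi\Psi v_l)=\chi_t(v_k,v_l)$,
which is (4).
\end{proof}

In the projective case we obtain a numerical substitute for the
Bondal--Orlov criterion.

\begin{Corollary}\label{cor:compact}
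In the setting of \S\ref{sec:split}, let $M$ be projective and suppose
that every point of $X$ is exterior. Then $\omega_X$ is trivial, and there
is a constant $c$ such that $\chi(\Psi u,\Psi v)=c\,\chi(u,v)$ for all
$u$ and $v$. If a single member of the family $\{E_x\}$ is orthogonal to
all the others, then $c=1$.
\end{Corollary}

\begin{proof}
Combine Lemmas~\ref{lem:crepant} and \ref{lem:c} with
Theorem~\ref{thm:euler}.
\end{proof}

The constant cannot be omitted. If $G$ is trivial and $\Phi$ is the
push-forward along an \'etale covering $X\to M$, then all points are
exterior and $c$ is the degree.

\section{Checking the condition, and the derived equivalence}
\label{sec:bounds}

We return to the McKay case and assume the hypotheses of
Theorem~\ref{thm:bounds}. Then Proposition~\ref{prop:split}(a) applies.
As in \cite{BM,BKR}, we use the intersection theorem and the acyclicity
lemma, in the following form.

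\begin{Theorem}[{\cite{PS,Ro}; see \cite[\S5]{BM}}]\label{thm:int}
Let $\mathcal K$ be a bounded complex of coherent sheaves on a smooth
variety, and let $z\in\Supp\mathcal K$. Suppose that the derived fibre of
$\mathcal K$ at $z$ has cohomology only in degrees $j-s,\dots,j$. Then
every component of $\Supp\mathcal K$ through $z$ has codimension at most
$s$. If all of them have codimension $s$, then near $z$ the complex
$\mathcal K$ has cohomology only in degree $j$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(1)}]
If $B$ is nonempty, it contains a fixed point $x$. We have
$\dim\Ext^i_G(E_x,E_x)=\binom ni$ for $i=0$ by stability, for $i=1$ by
the smoothness of $\cM_\theta$, and for $2\leq i\leq m$ by assumption. By
\eqref{eq:serre}, the same holds for $i\geq n-m$. So the second summand in
\eqref{eq:fibre} at $(x,x)$ can be nonzero only for
$m+1\leq i\leq n-m-1$. This range is nonempty because $x\in B$.
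Theorem~\ref{thm:int}, with $s=n-2m-2$, gives
\[
 d\geq\dim\Supp\cN\geq n+2m+2,
\]
a contradiction.
\end{proof}

For the second part we show that $\cN$ is numerically trivial. All graded
Euler characteristics below are defined, since $X$ and $X\times X$ are
projective over affine cones.

\begin{Proposition}\label{prop:null}
If every point is exterior, then
$\chi_t\bigl(X\times X,\cN\otimes(\alpha\boxtimes\beta)\bigr)=0$ for all
$\C^*$-equivariant vector bundles $\alpha$, $\beta$ on $X$.
\end{Proposition}

\begin{proof}
The fixed locus $Y=X^{\C^*}$ is smooth, and it is projective because it
lies in $\pi^{-1}(0)$. Decompose $\alpha|_Y=\bigoplus_w\alpha_w$ by
weights, and put
\[
 \operatorname{loc}(\alpha)=\sum_wt^w\ch(\alpha_w)\in
 U:=H^*(Y,\Q)\otimes\Q(t).
\]
Apply the localisation theorem \cite{Th} on $X$ and on $X\times X$, and
then Riemann--Roch on $Y$ and on $Y\times Y$. This shows that
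\[
 \chi_t(S_l,\alpha)\qquad\text{and}\qquad
 \chi_t\bigl(\cN\otimes(\alpha\boxtimes\beta)\bigr)
\]
are $\Q(t)$-linear functions of $\operatorname{loc}(\alpha)$.

By Theorem~\ref{thm:euler}, the matrix $\chi_t(S_l,\cR_k^\vee)$ is
invertible. So the $r+1$ vectors $\operatorname{loc}(\cR_k^\vee)$ are
linearly independent. The total Betti number of the fixed set of a circle
action is at most that of the ambient space. Hence $\dim U\leq r+1$ by
Theorem~\ref{thm:bat}, and these vectors form a basis of $U$.

We may therefore take $\alpha=\cR_k^\vee=\Psi v$ with
$v=\rho_k\otimes\cO_Q$. By \eqref{eq:split} and
Corollary~\ref{cor:class},
\[
 [N\alpha]=[\Psi\Phi\Psi v]-[\Psi v]=0
\]
in the equivariant Grothendieck group of $X$. It follows that
$\chi_t(\cN\otimes(\alpha\boxtimes\beta))=\chi_t(N\alpha\otimes\beta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(2)}]
By part (1) with $m=1$, every point is exterior. By stability and
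\eqref{eq:serre}, the second summand in \eqref{eq:fibre} vanishes at every
$(x,y)$ unless $1\leq i\leq n-1$. The support of $\cN$ has codimension at
least $2n-d\geq n-2$. So Theorem~\ref{thm:int}, with $s=n-2$, shows that
$\cN=\mathcal G[1]$ for an equivariant coherent sheaf $\mathcal G$.

Let $L$ be an equivariant ample line bundle on $X$. For large $j$, the
sheaf $\mathcal G\otimes(L^j\boxtimes L^j)$ is globally generated and has
no higher cohomology. By Proposition~\ref{prop:null}, the Hilbert series
of its module of sections is zero. Hence $\mathcal G=0$.

Thus $\cN=0$ and $\Phi$ is fully faithful. The identities
\eqref{eq:transfer} hold for all $u$ and $v$, since the assumptions on
supports were used only to take traces. They now read $\kappa\iota=1$ and
$\iota\kappa=1$. So the adjoint $\Psi$ is fully faithful too, and $\Phi$
is an equivalence.
\end{proof}

In this range, therefore, the conclusion of \cite{IN} holds without
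qualification. The $\cR_k$ and the $S_k$ are dual $\Z$-bases of the
algebraic Grothendieck groups of $X$ and of complexes supported on
$\pi^{-1}(0)$.

\end{document}
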